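\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fo}{\mathfrak o}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\mathbf p}
\newcommand{\e}{\mathsf e}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ta}{\mathbb T_\alpha}
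\newcommand{\hTa}{\widehat{\mathbb T}_\alpha}
\newcommand{\tH}{\widetilde{\mathit{HMR}}}
\newcommand{\hF}{\widehat{\mathit{HFR}}}
\newcommand{\rrsc}{\textsc{rrsc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}

\title{Real monopole Floer homology and Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Euler characteristic of framed real monopole Floer homology in each relative real spin$^c$ structure, for every closed real 3-manifold on which the theory has a mod-two grading. The generating function of these integers is a Pfaffian. Up to normalization, its square is the Reidemeister torsion of the exterior of the branch link, twisted by a $\mathrm{Pin}^-(2)$ representation. The real monopole and real Heegaard Floer groups have the same Euler characteristic in every summand, up to sign, and Miyazawa's degree of an arbitrary knot has a classical formula. Li's formula for the total Euler characteristic of a link in $S^3$ is, up to sign, the case of one abelian representation. The proof uses vortices on a Heegaard surface and no skein relation.
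\end{abstract}
\maketitle

\section{Introduction}

Miyazawa's construction~\cite{Miy} of exotic projective planes in the 4-sphere rests on a knot invariant, the degree, which counts framed real Seiberg--Witten solutions on the double branched cover $\Sigma_2(K)$. There is one such count for each of the $\det K$ spin$^c$ structures. The counts are Euler characteristics of Li's framed real monopole Floer homology $\tH$, which is defined for any closed 3-manifold with a non-free orientation-preserving involution~\cite{Li26}. Li and Manolescu~\cite{LM} gave them signs when the branched cover comes from a Seifert surface. Degrees have been computed for special families, such as Montesinos knots~\cite{KPT}.

Guth and Manolescu~\cite{GM} defined the Heegaard Floer counterpart $\hF$, gave an algorithm for its Euler characteristics, and observed that these seem to be new invariants. Srivastava~\cite{Sr} showed that their sum is a value of the Alexander polynomial. Using skein exact triangles, Li~\cite{Li} then proved the same for monopoles: for an oriented link $L\subset S^3$,
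\begin{equation}\label{eq:Li}
\widehat\chi\bigl(\tH(\Sigma_2(L),\p)\bigr)=(-i\sqrt2)^{|L|-1}\Delta_L(i).
\end{equation}
This determines the degree of a knot of determinant one. For other knots it gives only the sum of the counts, and it does not cover quotients other than $S^3$. Li also asks for a proof without skein relations.

In the ordinary theory, Meng--Taubes~\cite{MT} and Turaev~\cite{Tu} identify the individual counts with the coefficients of a Reidemeister torsion. Our main result is the real analogue of their theorem.

Let $Y$ be a closed connected oriented 3-manifold with an orientation-preserving involution $\tau$, whose fixed set $C=C_1\sqcup\dots\sqcup C_n$ is a non-empty link. Let $\p$ consist of one point $p_j$ on each $C_j$. Let $\widetilde N$ be the exterior of $C$ and $N=\widetilde N/\tau$, and let $w\colon H_1(N)\to\Z/2$ classify the double cover $\pi\colon\widetilde N\to N$. Write $\tr$ for the transfer, and set
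\[
H=H_1(\widetilde N)/\tr H_1(N).
\]
The group $H$ acts freely on the set of relative real spin$^c$ (\rrsc) structures. We call its orbits \emph{sectors}. A normal framing of $C$ gives longitudes $\ell_j$ and Stiefel--Whitney numbers $w_{1,j}(\fr)\in\Z/2$, and these numbers label the sectors (\S\ref{ssec:sectors}).

A \emph{Pin character} is a homomorphism $\zeta\colon H_1(\widetilde N)\to S^1$ with
\begin{equation}\label{eq:pin}
\zeta(\tr\delta)=(-1)^{w(\delta)}\qquad\text{for all }\delta\in H_1(N).
\end{equation}
Equivalently, the induced representation $\rho_\zeta$ of $\pi_1(N)$ has determinant one, and so takes values in $\mathrm{Pin}^-(2)\subset SU(2)$. Let $\cT(\zeta)\in\R$ be the Reidemeister torsion of $(N,\rho_\zeta)$. It is zero in the non-acyclic case, and our convention is that a circle has torsion $\det(1-\rho)^{-1}$. We say $\zeta$ is \emph{adapted} to $\fr$ if all the signs
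\begin{equation}\label{eq:lambda}
\lambda_j=(-1)^{w_{1,j}(\fr)+1}\zeta(\ell_j)
\end{equation}
equal $1$. These signs do not depend on the framing, and $\zeta$ is adapted to at most one sector.

Suppose $\tH(\fr)=\tH(Y,\tau,\p;\fr)$ has been given an absolute mod-two grading, and let $\chi(\fr)$ be its Euler characteristic. Twisting along a knot $\gamma\subset\widetilde N$ disjoint from $\tau\gamma$ gives a structure $\fr+\gamma$, which inherits a grading by excision (\S\ref{ssec:twist}). Choose such a knot $\gamma_h$ in each class $h\in H$, and put
\[
Z_\fr(\zeta)=\sum_{h\in H}\chi(\fr+\gamma_h)\,\zeta(\gamma_h).
\]
Pin characters form a torsor over the dual group of $H$. Hence $Z_\fr$ determines every Euler characteristic in the sector of $\fr$, by Fourier inversion.

\begin{thm}\label{thm:main}
Let $\fr$ be an \rrsc\ structure on $(Y,\tau,\p)$. Then $\tH(\fr)$ has a relative mod-two grading if and only if a Pin character exists. In that case, for either absolute lift of the grading:
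\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\chi(\tH(\fr))=\pm\chi(\hF(\fr))$, where $\hF(\fr)$ is graded by the intersection signs of \S\ref{ssec:weights}.
\item $Z_\fr(\zeta)$ is independent of the knots $\gamma_h$, and is given by the Pfaffian formula~\eqref{eq:Zpf}.
\item $Z_\fr(\zeta)=0$ unless $\zeta$ is adapted to $\fr$. There are a sign and a class $b\in H_1(\widetilde N)$ such that, for all adapted $\zeta$,
\[
Z_\fr(\zeta)^2=\pm\,\zeta(b)\,2^n\,\cT(\zeta).
\]
\end{enumerate}
\end{thm}

A sufficient condition for the grading to exist was found in~\cite{Li26}: the cover is defined by an oriented Seifert surface $F\subset Y/\tau$. In that case $\zeta_F(\gamma)=i^{\,\pi(\gamma)\cdot F}$ is a Pin character, and the two Floer theories have the absolute gradings of~\cite{LM} and~\cite{Sr}. We write $\widehat\chi$ for Euler characteristics in these gradings.

\begin{thm}\label{thm:seifert}
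Suppose the cover is defined by a connected oriented Seifert surface $F$, and grade $\fr$ as in~\cite{LM}. For every character $\eta$ of $H$,
\[
Z_\fr(\zeta_F\,\eta)=\sum_{h\in H}\widehat\chi\bigl(\tH(\fr+h)\bigr)\,\eta(h).
\]
Moreover $\widehat\chi(\tH(\fr))=\pm\widehat\chi(\hF(\fr))$ with a sign that is constant on each sector, and
\[
\widehat\chi\bigl(\tH(Y,\tau,\p)\bigr)^2=2^n\,|\cT(\zeta_F)|.
\]
\end{thm}

For a link in $S^3$, the representation $\rho_{\zeta_F}$ sends each meridian to $\mathrm{diag}(i,-i)$, so $\cT(\zeta_F)=|\Delta_L(i)|^2/2$. The last formula is then~\eqref{eq:Li} up to sign. For knots all the ambiguities can be removed.

\begin{cor}\label{cor:knots}
Let $K\subset S^3$ be a knot, and let $\fs_0$ be the spin structure of $\Sigma_2(K)$. Then $\widehat\chi(\tH(\fs))=\widehat\chi(\hF(\fs))$ for every spin$^c$ structure $\fs$. For every character $\eta$ of $H=H_1(\Sigma_2(K))$,
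\[
\Bigl(\sum_{h\in H}\widehat\chi\bigl(\tH(\fs_0+h)\bigr)\,\eta(h)\Bigr)^2=2\,\cT(\zeta_F\,\eta).
\]
\end{cor}

The torsion on the right is the value at $t=1$ of the twisted Alexander polynomial of a binary dihedral representation~\cite{Kit}. Thus Miyazawa's degree $\widehat\chi(\tH(\fs_0))$ is an average of square roots of classical invariants, and the Pfaffian selects the roots. For example, $\cT=2$ at each irreducible binary dihedral representation of the trefoil or the figure-eight knot. The totals are $\Delta_K(i)=-1$ and $3$. Integrality then forces the counts to be $(1,-1,-1)$ and $(-1,1,1,1,1)$, with $\fs_0$ listed first.

\begin{rem}
Li and Manolescu conjecture a graded isomorphism $\tH\cong\hF$ \cite[\S1.4]{LM}. We do not prove it. Theorem~\ref{thm:seifert} gives its decategorification summand by summand, up to one sign per sector, which we do not determine in general. For knots in $S^3$ we fix that sign by quoting~\cite{Li,Sr}. This is our only use of~\eqref{eq:Li}.
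\end{rem}

The proof has three ingredients.

\subsubsection*{Long necks}
We pass to $Y\#T^3$, as in the sutured closures of~\cite{KM2}, and stretch along a real Heegaard surface. The count becomes an intersection number in a cover of a symmetric product. One cycle is the locus of real divisors, and the other is an \emph{ordinary} Seiberg--Witten moduli space of a compression body. This follows the approach of Donaldson~\cite{Don} and Mark~\cite{Mark} to the Meng--Taubes theorem. A different reduction of a real count to the ordinary theory is due to Kuhrman~\cite{Ku}. We prove the two gluing formulas we need by deforming boundary conditions.

\subsubsection*{The compression body}
The twisted homology class of the ordinary moduli space is invariant under the diffeomorphisms of the compression body. This forces it to be a rational multiple of the class of the Heegaard torus. The multiple is read off from the round 3-sphere.

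\subsubsection*{Pfaffians}
The real generators of a Heegaard diagram are partial matchings of the $\alpha$-curves, so their generating function is a Pfaffian of the kind studied by Stembridge~\cite{St}. Its square is the determinant that computes the torsion of $\widetilde N$.

\subsection{Organization of the paper}
Section~\ref{sec:counts} treats gradings. Section~\ref{sec:necks} proves the gluing formulas. Section~\ref{sec:body} computes the invariant of the compression body. Section~\ref{sec:pf} relates real Heegaard diagrams to torsion. Section~\ref{sec:proof} proves the results stated above.

\subsection{Statement of AI use}
The arguments and the text of this paper were produced by an AI system.

\section{Counts and gradings}\label{sec:counts}

\subsection{The equations}
An \rrsc\ structure \cite[\S3]{Li26} consists of a spin$^c$ structure $(S,\cl)$, a compatible conjugate-linear involution $r$ covering $\tau$, and a marking at each $p_j$. Given a unit normal field $\nu$ along $C$, the involution $r$ preserves the $i$-eigenbundle of $\cl(\nu)$. A marking amounts to an orientation of the real part of this eigenbundle at $p_j$, and $w_{1,j}$ is the Stiefel--Whitney number of the real part over $C_j$. Let $\e_j$ denote reversal of the marking at $p_j$. The product $\e_1\cdots\e_n$ acts trivially on isomorphism classes.

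The framed gauge group consists of the maps $u\colon Y\to S^1$ with $u\circ\tau=\bar u$ and $u|_C=1$. It acts freely on real configurations. The chain complex of $\tH(\fr)$ is generated by the finitely many critical points of a perturbed Chern--Simons--Dirac functional on the quotient.

Let $\omega$ be a closed 2-form with $\tau^*\omega=-\omega$. We add to the configuration an imaginary-valued function $\phi$ with $\phi\circ\tau=-\phi$, and use the equations
\begin{equation}\label{eq:SW}
\tfrac12*F_{A^t}+\cl^{-1}(\psi\psi^*)_0+i*\omega-d\phi=0,\qquad D_A\psi+\phi\psi=0.
\end{equation}
These are the 4-dimensional equations of~\cite{KM} for translation-invariant configurations on $\R\times Y$. They imply
\begin{equation}\label{eq:max}
\Delta\phi+|\psi|^2\phi=0,\qquad \Delta|\psi|^2+|\psi|^4\le c\,|\psi|^2,
\end{equation}
where $c$ depends only on pointwise bounds for $\omega$ and the scalar curvature. On a closed real manifold, solutions have $\phi=0$, and the linearization is the direct sum of the Hessian and an isomorphism. We will also use~\eqref{eq:SW} on manifolds with boundary, and without a real structure.

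A Fredholm section with compact zero set and oriented determinant line has a fundamental class, represented by the zero set of a small generic finite-rank perturbation. This class is invariant under homotopies with compact zero set, and it is multiplicative. It is unchanged by an embedding that identifies the zero sets and the kernels and cokernels along them. See~\cite{CMS}. In index zero we call it the \emph{count}.

Along a path of self-adjoint operators, transport of orientations is the parity of the spectral flow. So a relative mod-two grading exists exactly when the determinant line of~\eqref{eq:SW} is orientable. An absolute lift, which we simply call a \emph{grading}, is an orientation, and $\chi(\fr)$ is the count. By the usual a priori bounds, we may scale the tame perturbation to zero and then vary the metric and $\omega$. There is no wall-crossing, because the gauge action is free. In particular $\chi=\pm1$ for the round $S^3$ with its standard involution.

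\subsection{Sectors and existence of gradings}\label{ssec:sectors}
Let $\Z_w$ be the local system on $N$ defined by $w$. The sequence $0\to\Z\to\pi_*\Z\to\Z_w\to0$ gives
\begin{equation}\label{eq:gysin}
H_2(N;\Z_w)\xrightarrow{\ \partial\ }H_1(N)\xrightarrow{\ \tr\ }H_1(\widetilde N)\longrightarrow H_1(N;\Z_w)\longrightarrow0 .
\end{equation}
Modulo two, $\partial$ is the cap product with $w$. Thus $H=H_1(N;\Z_w)=H^2(N,\partial N;\Z_w)$. By the twisted Euler class, this group classifies line bundles on $Y$ with a real structure and a real trivialization near $C$. Two \rrsc\ structures differ by such a bundle exactly when their numbers $w_{1,j}$ agree. This justifies the description of sectors in the introduction.

\begin{prop}\label{prop:grading}
A relative mod-two grading exists if and only if a Pin character exists.
\end{prop}

\begin{proof}
The group of components of the framed gauge group is $H^1(N,\partial N;\Z_w)=H_2(N;\Z_w)$. The class of a generic $u$ is represented by $G=\widetilde G/\tau$, where $\widetilde G=u^{-1}(-1)$. The involution acts freely on $\widetilde G$ and reverses its orientation, so $w|_G=w_1(G)$.

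The complexification of the real Dirac operator is the ordinary one. Hence the spectral flow along the loop defined by $u$ is $\pm\frac12\langle c_1(S),\widetilde G\rangle$. Write $S|_{\widetilde G}=E\oplus(E\otimes\Lambda^{0,1})$. The zeros of a generic real section of $E$ come in pairs, so $\deg E$ is even. Therefore
\[
\tfrac12\langle c_1(S),\widetilde G\rangle=\deg E+\chi(G)\equiv w^2[G]\equiv w(\partial[G])\pmod2 .
\]
By~\eqref{eq:gysin}, all spectral flows are even if and only if $w$ vanishes on $\ker\tr$. Since $S^1$ is divisible, this is the condition for~\eqref{eq:pin} to have a solution.
\end{proof}

\subsection{Twisting}\label{ssec:twist}
The following is an explicit form of the excision principle for orientations \cite[\S7.1]{DK}. Let $\gamma\subset\widetilde N$ be an oriented link disjoint from $\tau\gamma$. Let $L_\gamma$ be the dual line bundle, trivialized outside a thin tube around $\gamma$, and put $S'=S\otimes L_\gamma\otimes\tau^*\bar L_\gamma$. Choose an anti-invariant function $\theta$ which is supported near $\gamma\cup\tau\gamma$ and equals $\pi/2$ on the tube. On real sections of $S\oplus S'$ define
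\begin{equation}\label{eq:J}
J(\psi,\psi')=\cos\theta\,(-\psi',\psi)+\sin\theta\,(i\psi,-i\psi').
\end{equation}
The first term uses the identification $S=S'$, which is available wherever $\cos\theta\ne0$. The two terms anticommute, so $J^2=-1$. Moreover $J$ commutes with $r$ and with Clifford multiplication. On pairs of forms, set $J(a,a')=(-a',a)$.

Take configurations for $S$ and $S'$ that agree off the support of $\theta$ and whose spinors vanish on it. Then $J$ commutes with the infinitesimal gauge action. It commutes with the sum $D\oplus D'$ of the linearized equations up to a compact operator. Deforming $D\oplus D'$ to its $J$-linear part orients $\det D\otimes\det D'$. So a grading of $\fr$ determines a grading of the twisted structure, and $\fr+\gamma$ denotes this graded structure. For empty $\gamma$ we recover $\fr$.

The construction also applies on a manifold with boundary, if $D$ and $D'$ carry the same boundary condition. It is continuous in all the data. Hence it commutes with deformations of the boundary condition, and with direct sums of problems of index zero.

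\begin{lem}\label{lem:LM}
In the situation of Theorem~\ref{thm:seifert}, let $Y_+$ be one of the two components of $Y\setminus\pi^{-1}(F)$. Twisting along a link $\gamma\subset Y_+$ preserves the grading of~\cite{LM}.
\end{lem}

\begin{proof}
Cap one end of $[0,1]\times Y/\tau$ by a 4-manifold with $H_1=0$, and let $X$ be the double cover branched along a pushed-in copy of $F$. Extend $\fr$ over $X$. Up to a constant, the grading of a configuration is the Atiyah--Patodi--Singer (APS) index of the real Seiberg--Witten operator on $X$, plus an Arf invariant \cite[Theorem~1.1]{LM}. The Arf invariant depends only on the markings and on the extension near the fixed surface \cite[\S3]{LM}.

The sheet of $X$ that contains $Y_+$ retracts onto the cap. So $\gamma$ bounds an oriented surface $G$ in this sheet. Twisting along $G$ and $\tau G$ extends $\fr+\gamma$ without changing the Arf invariant. Formula~\eqref{eq:J} extends over $X$, and a $J$-linear APS problem has even index. Hence the sum of the two indices has the parity of the spectral flow from $D\oplus D'$ to an invertible $J$-linear operator. This is the relation that defines the twisted grading.
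\end{proof}

\section{Long necks}\label{sec:necks}

\subsection{The flow on a surface}
Let $P$ be a closed oriented surface. Consider product data on $\R\times P$, with $\omega=\kappa\,\mathrm{vol}_P$ and $\kappa$ locally constant. The eigenbundles of $\cl(dt)$ give a splitting $S=E\oplus(E\otimes\Lambda^{0,1})$. Write $\psi=(\psi_0,\psi_1)$ and $\phi=i\varphi$. In temporal gauge, \eqref{eq:SW} is the downward gradient flow of the gauge-invariant function
\[
W=\mathrm{Re}\,\langle\sqrt2\,\bar\partial_A\psi_0,\psi_1\rangle+\int_P\varphi\,\Bigl(\tfrac i2*F_{A^t}+\tfrac12|\psi_0|^2-\tfrac12|\psi_1|^2-\kappa\Bigr);
\]
compare~\cite{Don}. It is a cubic polynomial, and its cubic part involves no derivatives. Let $\cV$ be its critical set modulo gauge. We use two kinds of neck.

\emph{Type (S).} Each component of $P$ is a round sphere on which $\tau$ acts by a rotation, and $\kappa=0$. We use real configurations and framed gauge transformations. By~\eqref{eq:max} and positivity of the curvature, $\cV$ is a single reducible point. It is nondegenerate, because $P$ has no harmonic spinors and no anti-invariant cohomology.

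\emph{Type (V).} There is no real structure, and on each component $c_1(S)=0$ and $\kappa\ne0$. Consider a component with $\kappa>0$. At a critical point the bracket in $W$ vanishes, and integrating it shows that $\psi_0\ne0$. Then $\varphi=0$ by~\eqref{eq:max}. The other equations say that $\psi_0$ is holomorphic and $\bar\psi_0\psi_1=0$, so $\psi_1=0$. With $x=(A,\psi_0)$ and $y=(\psi_1,\varphi)$, we have
\begin{equation}\label{eq:Wxy}
W(x,y)=\langle y,s(x)\rangle-\tfrac12\int_P\varphi\,|\psi_1|^2,
\end{equation}
where $s(x)=0$ is the vortex equation. Vortices are cut out transversely. The divisor of $\psi_0$ identifies their moduli space with the symmetric product of degree $\deg E$, which is the genus minus one~\cite{Br,GP}. If $\kappa<0$, the roles of $\psi_0$ and $\psi_1$ are exchanged, and $E$ will denote the summand that carries the vortex.

In both cases $\cV$ is a closed manifold on which $W=0$, and the gauge action is free near it. Fix a large $k$. We use $L^2_k$ configurations in dimension three and $L^2_{k-1/2}$ configurations on $P$, and $\|\cdot\|$ denotes the latter norm. A configuration near $\cV$ is uniquely of the form $v+\xi$, where $v$ is critical and $\xi$ lies in the $L^2$-orthogonal complement $\cN_v$ of the tangent space to the critical set. The Hessian $L_v$ is invertible on $\cN_v$. Let $\cN_v^\pm$ be its spectral subspaces.

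\begin{lem}\label{lem:liouville}
Consider a solution with $\psi$ and $\phi$ bounded, either on $\R\times P$, or on $(-\infty,0]\times P$ with $W\ge0$ at $t=0$. Then it is gauge equivalent to a constant critical point.
\end{lem}

\begin{proof}
By~\eqref{eq:max} and~\eqref{eq:SW}, $d\phi$ and the curvature are bounded away from the boundary. Interior estimates then bound the solution in $C^\infty$ on unit slabs, modulo gauge. So $W$ is bounded and non-increasing in $t$, and translates towards an infinite end subconverge to a critical point. Thus $W\to0$ at each infinite end. In either case $W$ is constant.
\end{proof}

\subsection{Boundary conditions}
Let $X$ be a compact 3-manifold without closed components, whose boundary $P$ is a neck of one of the two types. In type (S) we assume that $X$ is real. Let $t$ be the outward coordinate, and put $X_T=X\cup([0,T]\times P)$.

\begin{defn}
An \emph{admissible condition} consists of a closed manifold $\cK$ immersed in $\cV$ and a smooth subbundle $\Lambda\subset\cN|_\cK$ such that, for some small $\epsilon>0$,
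\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\cN_v=\Lambda_v\oplus\cN_v^-$ for all $v\in\cK$;
\item $W(v+\xi)\ge0$ for all $\xi\in\Lambda_v$ with $\|\xi\|\le\epsilon$.
\end{enumerate}
Let $\cB_T(\cK,\Lambda)$ be the space of pairs consisting of a point $v\in\cK$ and a gauge class of configurations on $X_T$ with boundary value $v+\xi$, where $\xi\in\Lambda_v$ and $\|\xi\|<\epsilon$.
\end{defn}

\begin{prop}\label{prop:compact}
Equations~\eqref{eq:SW} define a Fredholm section over $\cB_T(\cK,\Lambda)$, and its zero set is compact for all large $T$. The same holds for a compact family of metrics, forms $\omega$ and admissible conditions with a common $\epsilon$.
\end{prop}

\begin{proof}
Locally in $v$, a point of $\cB_T(\cK,\Lambda)$ has a representative with boundary value exactly $v+\xi$. It is unique up to gauge transformations equal to $1$ on $P$. Fix these by the Coulomb condition, leaving the normal component of the connection free. Near $P$, the linearization is $\partial_t+\widehat L_v$ modulo compact terms, where
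\[
\widehat L_v=L_v\oplus0\oplus\begin{pmatrix}0&\mathbf d\\ \mathbf d^*&0\end{pmatrix}
\quad\text{on}\quad \cN_v\oplus T_v\cV\oplus\bigl(\im\mathbf d\oplus\Omega^0\bigr).
\]
Here $\mathbf d$ is the infinitesimal gauge action on $P$, and $\Omega^0$ is the space of normal components.

We use the following APS estimates for such an operator $D$ \cite[Theorem~17.1.3]{KM}. The operator $D$, together with the negative spectral projection of the boundary value, is Fredholm. If $z_m$ is bounded in $L^2_k$ and $Dz_m$ converges in $L^2_{k-1}$, then the positive parts of the boundary values subconverge in $L^2_{k-1/2}$. It follows that any closed complement of the negative subspace is a Fredholm boundary condition. Up to finite dimensions, our boundary values range over $\Lambda_v\oplus\Omega^0$, which is such a complement by (a).

Now take a sequence of solutions with $\|\xi\|\le\epsilon$ and arbitrary lengths $T\ge2$. By~\eqref{eq:max} and the maximum principle, $\phi$ and $\psi$ are uniformly bounded. The equation for $\phi$ then bounds $d\phi$, and~\eqref{eq:SW} bounds the curvature. On the last two units of the neck, use the Coulomb gauge with Dirichlet condition on the gauge transformation at $P$ and Neumann condition at the other end. Since $H^1([0,2]\times P,\{2\}\times P)=0$, the connection is controlled there by its curvature and its boundary value. Bootstrapping bounds the solutions in $L^2_k$ near $P$, and interior estimates bound them elsewhere.

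Pass to a subsequence that converges weakly near $P$ and smoothly on compact subsets of the interior, and along which $v$ converges. The nonlinear terms then converge in $L^2_{k-1}$. So, for a further subsequence, the $\cN^+$-parts of the $\xi$ converge. By (a), the $\xi$ converge too. Hence the solutions converge in $L^2_k$ up to the boundary.

For fixed $T$, this shows that the solutions with $\|\xi\|\le\epsilon$ form a compact set. If $T\to\infty$, the limit is a bounded solution on a half-cylinder, with $W\ge0$ at the boundary by (b). Lemma~\ref{lem:liouville} gives $\xi\to0$. So for large $T$ no solution has $\|\xi\|=\epsilon$. The same argument applies in families.
\end{proof}

Suppose that a closed real manifold contains a neck of length $2T$. For large $T$, \eqref{eq:max} and Lemma~\ref{lem:liouville} show that every solution is close to $\cV$ at the middle of the neck. So the count may be computed in the open set of configurations with this property. Cutting at the middle embeds this set in a space of configurations with a matching condition on the boundary.

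This embedding preserves the count. Indeed, a gauge transformation equal to $1$ on $P$ makes the normal component of the connection vanish there. A solution with matching boundary values is then continuous across $P$, and so is gauge equivalent to a smooth solution by elliptic regularity. The same regularity, for the linearized operator and its adjoint, identifies the kernels and the cokernels.

\subsection{Connected sums}
The connected sum of two marked real 3-manifolds at basepoints carries a structure $\fr_1\#\fr_2$, glued by means of the markings. The merged circle inherits a marking. The framed gauge group of the sphere is connected, so $\fr_1\#\fr_2$ determines $\fr_1$ and $\fr_2$.

\begin{prop}\label{prop:sum}
Given gradings of $\fr_1$ and $\fr_2$, there is a grading of $\fr_1\#\fr_2$ such that
\[
\chi(\fr_1\#\fr_2+\gamma)=\chi(\fr_1+\gamma)\,\chi(\fr_2)
\]
for every twisting link $\gamma$ in the first summand.
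\end{prop}

\begin{proof}
A grading exists because the spectral flow in Proposition~\ref{prop:grading} is additive. Let $X$ be the disjoint union of the two punctured summands, with necks of type (S). Let $W$, $L$ and $\cN^\pm$ refer to the first boundary sphere, so that the second has function $-W$. For $u\in[0,1]$ put
\[
\Lambda_u=\{(\xi_++u\xi_-,\ u\xi_++\xi_-):\xi_\pm\in\cN^\pm\}.
\]
This is a complement of the negative subspace $\cN^-\oplus\cN^+$. With $\xi=\xi_++\xi_-$, we have
\[
W(\xi_++u\xi_-)-W(u\xi_++\xi_-)=\tfrac12(1-u^2)\langle|L|\xi,\xi\rangle+O\bigl((1-u)\|\xi\|\,\|\xi\|_{L^2}^2\bigr),
\]
which is non-negative for small $\xi$. So the family is admissible.

The condition $\Lambda_1$ is the matching condition, and $\Lambda_0$ is a product of spectral conditions. By Proposition~\ref{prop:compact}, the count on the connected sum is the product of the counts on the punctured summands, for a common large $T$. Taking both summands to be $S^3$ shows that the problem on a ball has index zero and count $\pm1$. Taking one summand to be $S^3$ then shows that puncturing changes neither the index, the orientability, nor the count up to sign. Each step commutes with twisting, so the signs do not depend on $\gamma$.
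\end{proof}

\subsection{Real splittings}\label{ssec:split}
Let $U$ be a compact connected oriented 3-manifold with boundary $P$ of type (V), such that $H_1(P)\to\Gamma:=H_1(U)$ is onto. Then $H^2(U)\to H^2(P)$ is injective, so the spin$^c$ structure with $c_1|_P=0$ is unique. Let $\widehat\cV$ be the space of vortices on $P$, modulo the gauge transformations that extend over $U$. It is a cover of $\cV$ with group
\[
H^1(P)/H^1(U)=H^2(U,P)=\Gamma .
\]
Moving a zero of the vortex around a loop $\delta\subset P$ has monodromy $[\delta]\in\Gamma$. Twisting the spinor bundle along $\gamma\subset U$ translates $\widehat\cV$ by $[\gamma]$.

By~\eqref{eq:Wxy}, the space $\cN_v$ splits as $\cN^x\oplus\cN^y$, and $L_v$ is off-diagonal with entries $ds$ and $ds^*$. The operator $\Theta=ds^*(ds\,ds^*)^{-1/2}$ is an isomorphism $\cN^y\to\cN^x$ of order zero, and $\cN^\pm=\{(\pm\Theta y,y)\}$. Since $W=0$ when $y=0$, the \emph{Dirichlet condition} $(\cV,\cN^x)$ is admissible.

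Up to compact terms, the linearized Dirichlet problem is the sum of a fixed de Rham operator and a Dirac operator with a complex-linear boundary condition. An orientation for the former therefore orients the whole problem. The map $v+\xi\mapsto v$ on boundary values now gives a class
\[
[M]\in H_*(\widehat\cV;\Z).
\]
By Proposition~\ref{prop:compact}, it is unchanged by deformations of the metric and of $\omega$.

Now let $U\cup_P\tau U$ be a closed real manifold, with $\omega$ anti-invariant, and let $R=\tau|_P$. A vortex with $R$-invariant divisor is preserved by a unique real structure on $E$, and hence on $S|_P$. Let $\cK$ be the space of such vortex classes together with a marking on each fixed circle. It is a finite cover of the fixed set $\cV^R$. Put $\widehat\cK=\cK\times_\cV\widehat\cV$.

A point of $\widehat\cK$ specifies how to glue $S$ on $U$ to $\tau^*\bar S$ on $\tau U$, and so gives an \rrsc\ structure. Let $\widehat\cK(\fr)$ be the union of the components that give $\fr$. It is properly immersed in $\widehat\cV$, and translation by $\gamma$ carries it to $\widehat\cK(\fr+\gamma)$.

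\begin{prop}\label{prop:split}
Suppose $c_1(\fr)|_P=0$. A grading of $\fr$ determines a co-orientation of $\widehat\cK(\fr)$ for which
\[
\chi(\fr)=[M]\cdot\widehat\cK(\fr).
\]
For $\gamma\subset U$, the translation $\widehat\cK(\fr)\to\widehat\cK(\fr+\gamma)$ preserves these co-orientations.
\end{prop}

\begin{proof}
The real structure induces an isometric involution $\iota$ on configurations over $P$. It preserves the splitting into $x$ and $y$, and it reverses the flow, so $W\circ\iota=-W$. A real configuration is determined by its restriction to $U$, and the matching condition says that the boundary value is fixed by $\iota$. Near $\cV$ this means that $v\in\cK$ and $\iota\xi=\xi$.

Write $y_e$ and $y_o$ for $\iota$-even and $\iota$-odd elements of $\cN^y$. We have $\iota\Theta=-\Theta\iota$. For $u\in[0,1]$, define a subbundle over $\cK$ by
\[
\Lambda_u=\bigl\{\bigl(\Theta y_o+u\,\Theta y_e,\ (1-u)y_e\bigr)\bigr\}.
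\]
Then $\Lambda_0$ is the matching condition, and $\Lambda_1=\cN^x$. The projection along $\cN^-$ is $(\xi,y)\mapsto\Theta^{-1}\xi+y$. On $\Lambda_u$ it gives $y_o+y_e$, so (a) holds.

For (b), put $x_0=v+\Theta y_o$ and $y=(1-u)y_e$. The point $(x_0,y)$ is fixed by $\iota$, so $W(x_0,y)=0$. By~\eqref{eq:Wxy},
\begin{align*}
W(x_0+u\Theta y_e,y)&=\langle y,\ s(x_0+u\Theta y_e)-s(x_0)\rangle\\
&=u(1-u)\Bigl(\langle y_e,(ds\,ds^*)^{1/2}y_e\rangle+O\bigl(\|y_o+y_e\|\,\|y_e\|_{L^2}^2\bigr)\Bigr).
\end{align*}
This is non-negative near the zero section.

So $\chi(\fr)$ is the count for $(\cK,\Lambda_1)$ over $\widehat\cK(\fr)$. That problem is the fibre product of the Dirichlet problem with $\widehat\cK(\fr)$ over $\widehat\cV$. Its determinant line is the Dirichlet one, tensored with the co-orientation line of $\widehat\cK(\fr)$. The configuration space has connected fibres over $\widehat\cK(\fr)$, so the grading gives a co-orientation. The count is then the stated intersection number. In particular $[M]$ has half the dimension of $\cV$.

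Twisting commutes with the deformation $\Lambda_u$. At $u=1$ the boundary condition on spinors is complex-linear, so we may deform $\theta$ in~\eqref{eq:J} to the constant $\pi/2$ on $U$. Hence twisting preserves the orientation of the Dirichlet problem, up to a sign that depends only on the indices. These do not depend on $\gamma$. So translation by $\gamma$ changes the co-orientation by a sign independent of $\gamma$, and the empty link shows that this sign is $+1$.
\end{proof}

\section{The compression body}\label{sec:body}

Let $U$ be obtained from $[0,1]\times T^2$ by attaching $g\ge1$ one-handles to $\{1\}\times T^2$. Its boundary consists of a torus $P_0$ and a surface $P_1$ of genus $g+1$. Take $\omega$ with positive flux out of $P_1$. Then $\cV=\Sym^gP_1$ and $\Gamma=H_1(T^2)\oplus\Z^g$. Let $\alpha_1,\dots,\alpha_g\subset P_1$ be the belt circles, and let $\Ta\subset\cV$ be their product. Let $e\in H_1(T^2)$ be a primitive class.

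The torus $\Ta$ has a preferred lift. Let $f$ be the Morse function of the handle decomposition. For $\x\in\Ta$, delete the flow lines from the critical points to the points of $\x$. On the complement, $\nabla f$ defines a spin$^c$ structure with a distinguished unit spinor in the $i$-eigenbundle of $\cl(\nabla f/|\nabla f|)$. The structure extends uniquely over $U$, and it has $c_1=0$ on the boundary. Since $\deg E=g$ on $P_1$, the spinor has winding number one around each point of $\x$. Its phase therefore selects a point of $\widehat\cV$ over $\x$. Denote the resulting lift by $\hTa$.

\begin{thm}\label{thm:body}
There is a rational number $q$, depending up to sign only on $g$, such that $[M]-q[\hTa]$ is killed by a power of $e-1$ in the $\Q[\Gamma]$-module $H_g(\widehat\cV;\Q)$.
\end{thm}

\begin{proof}
Write $\Gamma$ multiplicatively. Let $\mathcal R=\Q[\Gamma][(e-1)^{-1}]$, and let $\mathbb F$ be its field of fractions. In a standard cell structure on $P_1$ having $e$ as a 1-cell, both twisted boundary maps have a unit entry. So $H_*(P_1;\mathcal R)$ is free of rank $2g$ and lies in degree one. By the K\"unneth formula and the transfer for $P_1^{\,g}\to\Sym^gP_1$,
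\[
H_g(\widehat\cV;\Q)\otimes_{\Q[\Gamma]}\mathcal R=\textstyle\bigwedge^g_{\mathcal R}H_1(P_1;\mathcal R).
\]
This module is free, so we may work over $\mathbb F$.

The space $\mathsf H=H_1(P_1;\mathbb F)$ has a nondegenerate skew-Hermitian intersection form. Since $H_2(U;\mathbb F)=0$, lifts of the $\alpha_i$ are independent in $\mathsf H$. They span the isotropic subspace $\mathsf A=H_2(U,P_1;\mathbb F)$. Up to a factor in $\pm\Gamma$, we have $[\hTa]=\alpha_1\wedge\dots\wedge\alpha_g$.

An orientation-preserving diffeomorphism of $U$ lifts to the spinor bundle, uniquely up to gauge. So it acts on $\widehat\cV$, and by deformation invariance it preserves $[M]$ up to sign. We may assume $[M]\ne0$.

\emph{Step 1: $[M]=c\,[\hTa]$ for some $c\in\mathbb F$.} Let $\delta\subset P_1$ bound a disc in $U$. The twist along this disc acts trivially on $\Gamma$. It acts on $\mathsf H$ by $1\pm N_\delta$, where $N_\delta z=\langle z,\delta\rangle\delta$ and $N_\delta^2=0$. Extend $N_\delta$ to $\bigwedge^g\mathsf H$ as a derivation. The twist acts there by $h\exp(\pm N_\delta)$, for some deck transformation $h$. Since $[M]$ is an eigenvector and $N_\delta$ is nilpotent, $N_\delta[M]=0$.

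Put $N_{il}z=\langle z,\alpha_l\rangle\alpha_i$. Taking $\delta=\alpha_i$ gives $N_{ii}[M]=0$. A band sum of $\alpha_i$ and $\alpha_l$ has class $\alpha_i+h\alpha_l$, with $h\in\pm\Gamma$. It gives
\[
(hN_{li}+h^{-1}N_{il})[M]=0.
\]
Winding the band once more around $e$ replaces $h$ by $he$, and the two equations are independent. So $N_{il}[M]=0$ for all $i,l$.

Complete the $\alpha_i$ to a basis by vectors $\alpha_i^*$ with $\langle\alpha_i^*,\alpha_l\rangle=\delta_{il}$. Then $N_{il}=\alpha_i\wedge\partial/\partial\alpha_l^*$. The element $\partial[M]/\partial\alpha_l^*$ has degree $g-1$ and is killed by wedging with each of $g$ independent vectors. It therefore vanishes, and $[M]\in\bigwedge^g\mathsf A$.

\emph{Step 2: $c=qh$ with $q\in\Q$ and $h\in\Gamma$.} Every diffeomorphism preserves the free module $H_2(U,P_1;\Z[\Gamma])$, which has basis $\alpha_1,\dots,\alpha_g$. So it preserves $[\hTa]$, and hence $c$, up to a factor in $\pm\Gamma$. Write $c$ as a quotient of coprime elements of $\Q[\Gamma]$. Each of the two is preserved up to a unit. For each, the ratios of its monomials thus form a finite invariant subset of $\Gamma$.

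But every nontrivial element of $\Gamma$ has an infinite orbit. Indeed, sliding a foot of the $i$th handle around $e$ multiplies the $i$th generator of $\Z^g$ by $e$, and $SL_2(\Z)$ acts on $H_1(T^2)$. So the numerator and the denominator are monomials.

\emph{Step 3: $h=1$.} Attach each handle at a pair of points exchanged by the involution $-1$ of $T^2$. This involution extends over $U$, reversing the core of each handle and preserving $f$ and $\nabla f$. It preserves $\hTa$ and acts on $\Gamma$ by inversion. Hence $h=h^{-1}$, and so $h=1$.
\end{proof}

\section{Pfaffians}\label{sec:pf}

\subsection{Real Heegaard diagrams}\label{ssec:diagrams}
Real Heegaard splittings exist by a theorem of Nagase; see \cite[\S3]{GM}. We need the following version.

\begin{lem}\label{lem:heegaard}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\gamma\subset\widetilde N$ is a link disjoint from $\tau\gamma$, there are Heegaard splittings $Y=U_0\cup_\Sigma\tau U_0$ of arbitrarily large genus with $\gamma\subset\operatorname{int}U_0$.
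\item For any splitting $Y=U\cup_P\tau U$ with $U$ connected, the kernel of $H_1(U)\to H$ is $\tr H_1(P/\tau)$. The map is onto if $P$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a generic anti-invariant function $f$ that is positive on $\gamma$. Along $C$ its differential is a section of a plane bundle, so it is nowhere zero there. Hence $0$ is a regular value. Choose generic proper arcs in $\{f\ge0\}$ whose exterior is a union of handlebodies. Remove tubes around these arcs from $\{f\ge0\}$, and add the $\tau$-images of the tubes. The result $U_0$ is a union of handlebodies with complement $\tau U_0$. It is connected because $Y$ is. Further trivial arcs raise the genus.

(ii) Up to homotopy, $N$ is the union of $U$ and an interval bundle over $P/\tau$ with $w_1=w$. The sequence of the pair with coefficients in $\Z_w$, together with the Thom isomorphism, reads
\[
H_1(P/\tau)\xrightarrow{\tr}H_1(U)\to H\to H_0(P/\tau)\xrightarrow{\,2\,}H_0(U).\qedhere
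\]
\end{proof}

Fix a splitting of genus $g$, and let $R=\tau|_\Sigma$. Frame $C$ by the normal to $\Sigma$. Orient $C$, and order the points of $C\setminus\p$ first by component and then along each arc. Choose generic oriented attaching circles $\alpha_1,\dots,\alpha_g$ for $U_0$. For each $j\ge2$, add a small $\alpha$-circle around $p_j$ that meets its reflection only in two points of $C_j$. Call them $y_j^+$, just after $p_j$, and $y_j^-$, just before it. With $\beta_i=R\alpha_i$, this is a real multi-pointed diagram for $(Y,\tau,\p)$ with $d=g+n-1$ curves.

The \emph{generators} of the complex of $\hF$ are the $R$-invariant points of $\alpha_1\times\dots\times\alpha_d\subset\Sym^d\Sigma$~\cite{GM,BGX}. Each consists of a generator of the $g$-curve diagram and a choice of $y_j^\pm$ for every $j\ge2$.

A generator $\x$ has a structure $\fr(\x)$, given by the usual vector field construction. Take an anti-invariant Morse function for the diagram, and delete balls around the flow lines through $\x$ and $\p$. On the complement, the gradient defines a real spin$^c$ structure with a distinguished real unit spinor. The structure extends uniquely over the balls. We mark it by the value of the spinor just after $p_j$. This is how we match the relative structures of~\cite{GM} with those of~\cite{Li26}.

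Along $C_j$, the distinguished spinor changes sign at $p_j$ and at each point of $\x$. So the generators in the sector of $\fr$ are those with an odd number of points on $C_j$ exactly for $j$ in
\[
I(\fr)=\{j:w_{1,j}(\fr)=0\}.
\]
Also, replacing $y_j^-$ by $y_j^+$ changes $\fr(\x)$ by $\e_j$. If all the choices are $y_j^-$, then $\fr(\x)$ is the structure defined by the $g$-curve diagram, since the two Morse functions differ only in invariant balls around the $p_j$.

\begin{lem}\label{lem:prod}
We have $\sum_jw_{1,j}(\fr)\equiv g-1\pmod2$, and $\lambda_1\cdots\lambda_n=1$ for every Pin character.
\end{lem}

\begin{proof}
The sum is the parity of $\deg E|_\Sigma=g-1$. Let $\delta\subset\Sigma/R$ be a closed curve dual to $w_1$. The preimage of its complement consists of two sheets, and the boundary of one sheet gives $\sum\pm\ell_j=\tr\delta$. The number $w(\delta)$ is the parity of the Euler characteristic of $\Sigma/R$ capped by discs, which is $1-g+n$. Now apply~\eqref{eq:pin} and~\eqref{eq:lambda}.
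\end{proof}

\subsection{Weights}\label{ssec:weights}
Let $\cL$ be the flat line bundle on $U_0$ with holonomy $\zeta$. By~\eqref{eq:pin}, for $z\in\Sigma\setminus C$ there is a flat unitary pairing $\cL_z\otimes\cL_{Rz}\to\C$ with $\langle a,b\rangle=-\langle b,a\rangle$. Its limit from the left of $C_j$ is a nondegenerate form on $\cL|_{C_j}$. Choose a flat section $\sigma_j$ over $C_j\setminus p_j$ with square $1$. In a local coordinate in which $Rz=\bar z$, we have $\langle\sigma_j,\sigma_j\rangle_z=\sgn\Imag z$.

Let $\cL^{(d)}$ be the flat bundle on $\Sym^d\Sigma$ with fibre $\bigotimes_{z\in D}\cL_z$ at $D$. At a reduced real divisor $D$ that avoids $\p$, we define an element $\fo(D)$ of the co-orientation line of $(\Sym^d\Sigma)^R$, tensored with the dual of $\cL^{(d)}$. It is the product of the following factors, with the real points taken in order.
\begin{itemize}[leftmargin=*]
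\item A real point on $C_j$ contributes the leftward co-orientation, tensored with $\sigma_j^{-1}$.
\item A pair $(z,Rz)$ contributes the pairing, tensored with the co-orientation for which tangent vectors $\xi_1$ at $z$ and $\xi_2$ at $Rz$ have the sign of the intersection $\xi_1\cdot R_*\xi_2$. Exchanging $z$ and $Rz$ reverses both factors.
\end{itemize}

\begin{lem}\label{lem:o}
The section $\fo$ extends to a flat section over all real divisors that avoid $\p$. When one of $m$ real points on a fixed circle crosses the basepoint, $\fo$ jumps by $(-1)^{m-1}$ times the holonomy of that circle.
\end{lem}

\begin{proof}
The only non-reduced stratum of codimension one has one double real point. Near it, use the coordinates $z_1+z_2$ and $\frac12(z_1^2+z_2^2)$, and co-orient the real locus by their imaginary parts. At real points $x<y$, this co-orientation takes the value $(y-x)\Imag\xi_1\Imag\xi_2$ on $(\xi_1,\xi_2)$. At $(z,\bar z)$ it takes the value $-\Imag z\cdot\Imag(\xi_1\xi_2)$. In the trivialization $\sigma_j$, both agree in sign with $\fo$. The jump comes from the cyclic reordering of the $m$ points and from the discontinuity of $\sigma_j$.
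\end{proof}

Choose unit flat sections $a_i$ of $\cL$ over the $\alpha_i$. The \emph{weight} $\wt(\x)\in S^1$ of a generator is the value of $\fo(\x)$ on the oriented $\alpha$-torus and on $\bigotimes a_i$. The small circle around $p_j$ crosses $C_j$ in opposite directions at $y_j^\pm$. So Lemma~\ref{lem:o} shows that
\begin{equation}\label{eq:swap}
\text{replacing $y_j^-$ by $y_j^+$ multiplies the weight by $\lambda_j$.}
\end{equation}

We will see in Theorem~\ref{thm:count} that the weights within one \rrsc\ structure agree up to signs that do not depend on $\zeta$. These are the \emph{intersection signs} of Theorem~\ref{thm:main}. They do grade the complex of $\hF$. Indeed, $\cL^{(d)}$ is trivial over a Whitney disc from $\x$ to $\x'$. If the disc avoids $\p$, then $\wt(\x)/\wt(\x')$ is therefore the parity of its Maslov index. The isotopies that make the diagram admissible do not change the signed counts.

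\subsection{The torsion}
For $x\in\alpha_i\cap C_j$, put $v(x)=\pm a_i(x)/\sigma_j(x)$, with the plus sign if $\alpha_i$ crosses $C_j$ leftwards. For $z\in(\alpha_i\cap\beta_l)\setminus C$, put $m(z)=(\alpha_i\cdot\beta_l)_z\langle a_i(z),a_l(Rz)\rangle$. Then $m(Rz)=-m(z)$. Define a skew $d\times d$ matrix $Q$ and a $d\times n$ matrix $V$ by
\[
Q_{il}=\sum_{z\in(\alpha_i\cap\beta_l)\setminus C}m(z)+\sum_j\sum_{\substack{x\in\alpha_i\cap C_j\\ y\in\alpha_l\cap C_j}}\sgn(y-x)\,v(x)v(y),
\qquad V_{ij}=\sum_{x\in\alpha_i\cap C_j}v(x).
\]
For $I\subset\{1,\dots,n\}$, let $V_I$ consist of the columns indexed by $I$. Let $\mathcal P_I$ be the sum of the weights of the generators that are odd on $C_j$ exactly for $j\in I$.

\begin{prop}\label{prop:pf}
With a sign depending only on $d$ and $I$,
\[
\mathcal P_I=\pm\Pf\begin{pmatrix}Q&V_I\\-V_I^T&0\end{pmatrix}.
\]
Moreover $\sum_I\mathcal P_I^2=u\,2^n\,\cT(\zeta)$ with $|u|=1$. If $\x_0$ is any generator, then $u=\pm\zeta(b)\wt(\x_0)^2$, where the sign and the class $b$ do not depend on $\zeta$.
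\end{prop}

\begin{proof}
Introduce anticommuting variables $\theta_1,\dots,\theta_d$. Put $\xi_x=v(x)\theta_i$ for $x\in\alpha_i\cap C$. The weights are the terms of the coefficient of $\theta_1\cdots\theta_d$ in
\[
\exp\Bigl(\sum_{i<l}\ \sum_{z\in(\alpha_i\cap\beta_l)\setminus C}m(z)\,\theta_i\theta_l\Bigr)\prod_x(1+\xi_x),
\]
where the product is ordered. Iterating $(1+\xi)(1+\xi')=e^{\xi\xi'}(1+\xi+\xi')$ turns the product over one circle into $\exp(\sum_{x<y}\xi_x\xi_y)(1+\sum_x\xi_x)$. So $\mathcal P_I$ is the top coefficient of
\[
\exp\Bigl(\sum_{i<l}Q_{il}\theta_i\theta_l\Bigr)\prod_{j\in I}\Bigl(\sum_iV_{ij}\theta_i\Bigr),
\]
which is the stated Pfaffian. Expanding along the diagonal of the identity block gives
\[
\det(Q+VV^T)=\det\begin{pmatrix}Q&V\\-V^T&1\end{pmatrix}=\sum_I\mathcal P_I^2 .
\]

It remains to interpret $Q+VV^T$. Divide each $C_j$ into a very short arc around $p_j$ and a long arc. Push each crossing of a $\beta$-curve with the long arc backwards along $C_j$, by a finger move, until it lies on the short arc. The long arcs now miss the new curves $\beta_l'$, and the short arcs miss the $\alpha_i$. Push the short arcs into $U_0$ and the long arcs into $\tau U_0$. The result is a $2n$-pointed Heegaard diagram of the link $C$.

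This diagram builds $\widetilde N$ from $n$ meridional annuli by attaching $d$ one-handles and $d$ two-handles; compare~\cite{FJR}. The relative boundary map is the matrix of twisted intersection numbers $\alpha_i\cdot\beta_l'$. A meridian of $C$ has holonomy $-1$, so each annulus has torsion $1/2$. The torsion of $(\widetilde N,\zeta)$ is that of $(N,\rho_\zeta)$. So the determinant of this matrix is $2^n\cT(\zeta)$, up to the choice of bases.

We compute the matrix using the sections $a_i$ on $\alpha_i$ and the dual sections $\langle\,\cdot\,,a_l\rangle$ on $\beta_l'$. A point $z\notin C$ contributes $m(z)$. Suppose $x\in\alpha_i\cap C_j$ precedes $y\in\alpha_l\cap C_j$. The finger from $y$ meets $\alpha_i$ once on each side of $C_j$ near $x$. Both the intersection sign and the pairing are opposite at these two points, so together they contribute $2v(x)v(y)$. If $x=y$, just one side of the finger meets $\alpha_i$ there, and it contributes $v(x)^2$. If $x$ follows $y$, there is no contribution. In all cases we get $(\sgn(y-x)+1)\,v(x)v(y)$, so the matrix is $Q+VV^T$.

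Finally, $\pm\wt(\x_0)^2$ is the monomial of the determinant indexed by $\x_0$. Dividing by one monomial removes the dependence on the chosen sections. The quotient is the torsion for a choice of lifts of the cells that does not depend on $\zeta$.
\end{proof}

\section{The Euler characteristic formula}\label{sec:proof}

\subsection{The three-torus}
On $T^3=(\R/2\pi\Z)^3$ let $\tau(t,x_1,x_2)=(-t,x_1,-x_2)$. There are two fixed circles $C_a,C_b$ at $t=0$, with $x_2=0$ on $C_a$, and two at $t=\pi$. Let $e$ be the class of the $x_1$-circle. Let $\fr_0$ be the structure defined by $\partial_t$, marked by its distinguished spinor.

Take $\omega=dx_1\wedge dx_2$. A solution is a closed orbit of the gradient flow of $W$, so it is the constant vortex. Its linearization $\partial_t+\widehat L_v$ is invertible, since $\widehat L_v$ is self-adjoint and invertible. The real gauge group modulo the framed one has order eight. It is generated by $-1$, $e^{it}$ and $e^{ix_2}$, which have zero spectral flow because $c_1=0$. So, for one of the two gradings,
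\begin{equation}\label{eq:T3}
\chi(\fr_0)=8.
\end{equation}
These gauge transformations reverse the markings on exactly the even sets of circles. Hence $\e_a\e_b\fr_0\cong\fr_0\not\cong\e_a\fr_0$.

\subsection{Monopoles and Heegaard generators}

\begin{thm}\label{thm:count}
Take a diagram as in \S\ref{ssec:diagrams} with $g\ge n+2$, a Pin character $\zeta$, and a graded structure $\fr$. There is $\mu\in S^1$ such that, for every link $\gamma\subset\operatorname{int}U_0$,
\begin{equation}\label{eq:count}
\mu\,\zeta(\gamma)\,\chi(\fr+\gamma)=\sum_{\fr(\x)\cong\fr+\gamma}\wt(\x).
\end{equation}
Each term on the right is $\pm\mu\,\zeta(\gamma)$, with a sign that does not depend on $\zeta$.
\end{thm}

\begin{proof}
Form $Y\#T^3$ at $p_1$ and a point of $C_a$, and put $\fr^\#=\fr\#\fr_0$. This manifold splits as $U\cup\tau U$, where $U$ is the compression body of Section~\ref{sec:body}. Here $P_1=\Sigma\#\{t=0\}$ and $P_0=\{t=\pi\}$, and $\Gamma=H_1(T^2)\oplus H_1(U_0)$. Choose an anti-invariant $\omega$ with positive flux out of $P_1$. The fixed circles in $P_1$ are $C_1\#C_a,\,C_2,\dots,C_n$ and $C_b$. Put the basepoint of the first at the beginning of the arc coming from $C_1$.

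\emph{Step 1: reduction to one component.} The maps $e^{it}$ and $e^{ix_2}$ equal $1$ on $C_a$. After a homotopy they extend by $1$ over $Y$. They are symmetries of the real equations with zero spectral flow, and they generate a simply transitive action on the four markings on $P_0$. So these four markings contribute equally in Proposition~\ref{prop:split}.

Let $\cK'\subset\cK$ be the part where $P_0$ is marked by its vortex, and where the parities of the divisor on the fixed circles are those of $\fr^\#$. The parity is even on $C_b$, and is $w_{1,j}$ on $C_j$ for $j\ge2$. By Lemma~\ref{lem:prod}, it is $w_{1,1}+1$ on $C_1\#C_a$.

The space $\cK'$ is connected. Indeed, real points can be merged in pairs and moved off the fixed set, and since $g\ge n+2$ at least one conjugate pair results. To reverse a marking, bring a pair onto that circle and move one of its points once around.

Thus $\Gamma$ permutes the components of the preimage $\widehat\cK'\subset\widehat\cK$ transitively. Moving a conjugate pair around a loop $\delta\subset P_1/R$ shows that $\tr\delta$ preserves each component. These classes include $2e$, which generates $\tr H_1(P_0/R)$. By Lemma~\ref{lem:heegaard}(ii) applied to $Y\#T^3$, distinct components carry distinct \rrsc\ structures.

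Let $K$ be the component that carries $\fr^\#$, or the empty set if there is none. Propositions~\ref{prop:sum} and~\ref{prop:split}, together with~\eqref{eq:T3}, give a co-orientation of $K$ such that
\begin{equation}\label{eq:step1}
8\,\chi(\fr+\gamma)=4\,[M]\cdot(K+\gamma)\qquad\text{for all }\gamma\subset\operatorname{int}U_0.
\end{equation}

\emph{Step 2: co-orientations.} Extend $\zeta$ from $H_1(U_0)$ to $\Gamma$, with $\zeta(e)=-1$. Condition~\eqref{eq:pin} holds for loops in $P_1/R$, so the construction of \S\ref{ssec:weights} applies to $\Sym^gP_1$. By Lemma~\ref{lem:o}, the jumps of $\fo$ at the basepoints of the first $n$ circles are $\lambda_1,\dots,\lambda_n$, and the jump on $C_b$ is $1$.

At a point of $\cK'$ whose divisor avoids the basepoints, let $\epsilon_1,\dots,\epsilon_n,\epsilon_b\in\{0,1\}$ record which markings are opposite to the vortex. When a real point crosses a basepoint, the corresponding $\epsilon$ changes. Hence $\fo\cdot\prod_{j\le n}\lambda_j^{\epsilon_j}$ is flat on all of $\cK'$.

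Trivialize $\cL^{(g)}$ over $\widehat\cV$ by extending the section $\bigotimes a_i$ from $\hTa$. Our flat section becomes a constant $\mu_0\in S^1$ times the co-orientation on $K$. On $K+\gamma$ it is $\mu_0\zeta(\gamma)$ times the co-orientation.

Reversing the marking on $C_b$ preserves the flat section and carries $K$ to $K+e$. Since $\zeta(e)=-1$, the components $K$ and $K+e$ are the same immersed submanifold of $\widehat\cV$ with opposite co-orientations. So intersection with $K+\gamma$ vanishes on classes killed by a power of $e-1$. Theorem~\ref{thm:body} and~\eqref{eq:step1} now give
\begin{equation}\label{eq:step2}
2\,\chi(\fr+\gamma)=q\,[\hTa]\cdot(K+\gamma).
\end{equation}

\emph{Step 3: intersection points.} An intersection of $\hTa$ with $\widehat\cK'$ is a generator $\x$ of the $g$-curve diagram, together with a vector $\epsilon$. The lift $\hTa$ and the structure $\fr(\x)$ are defined by the same gradient field. So for $\epsilon=0$ this point carries the structure $\fr(\x)\#\fr_0$. In general it carries
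\[
\bigl(\e_1^{\epsilon_1}\cdots\e_n^{\epsilon_n}\fr(\x)\bigr)\ \#\ \bigl(\e_a^{\epsilon_1}\e_b^{\epsilon_b}\fr_0\bigr).
\]
It lies on $K+\gamma$ exactly when $\epsilon_b=\epsilon_1$ and the first summand is $\fr+\gamma$. By Step~2, its intersection sign is then
\[
\wt(\x)\prod_{j\le n}\lambda_j^{\epsilon_j}\Big/\mu_0\,\zeta(\gamma).
\]
Changing every entry of $\epsilon$ preserves the structure, and it preserves the sign by Lemma~\ref{lem:prod}. So the points with $\epsilon_1=0$ contribute half of the total.

These points correspond to the generators of the multi-pointed diagram: choose $y_j^+$ when $\epsilon_j=1$, and $y_j^-$ otherwise. This correspondence matches the structures, by \S\ref{ssec:diagrams}. By~\eqref{eq:swap}, it matches the weights up to a factor that is constant on the sector. Absorb that factor into $\mu_0$, and call the result $\mu$. Then~\eqref{eq:step2} becomes~\eqref{eq:count} with the right side multiplied by $q$. The sign of each term is an intersection sign, so it does not depend on $\zeta$.

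\emph{Step 4: the constant.} The standard involution of $S^3$ has a genus-one real diagram with a single generator: take $R(x,y)=(y,x)$ on the torus, with $\alpha$ horizontal. The connected sum of $g$ copies also has a single generator. Since $\chi=\pm1$ for $S^3$, Step~3 gives $q=\pm1$. We absorb this sign into $\mu$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The criterion for a grading is Proposition~\ref{prop:grading}. Part (i) is Theorem~\ref{thm:count} with $\gamma$ empty. In particular, only finitely many terms of $Z_\fr$ are nonzero.

Take two choices of the knots $\gamma_h$ for these terms. After a small isotopy, Lemma~\ref{lem:heegaard} puts both choices in one handlebody $U_0$. The remaining classes of $H$ also have representatives in $U_0$. The right side of~\eqref{eq:count} depends only on the class of $\gamma$ in $H$. So $Z_\fr$ is independent of the choices, and summing over $H$ gives
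\[
\mu\,Z_\fr(\zeta)=\mathcal P_I,\qquad I=I(\fr).
\]
If the sector contains no generator, then $Z_\fr=0$. Otherwise choose a generator $\x_0$ and a knot $\gamma_0\subset U_0$ with $\fr(\x_0)\cong\fr+\gamma_0$. Then $\wt(\x_0)=\pm\mu\,\zeta(\gamma_0)$, and Proposition~\ref{prop:pf} gives
\begin{equation}\label{eq:Zpf}
Z_\fr(\zeta)=\pm\frac{\zeta(\gamma_0)}{\wt(\x_0)}\,\Pf\begin{pmatrix}Q&V_I\\-V_I^T&0\end{pmatrix},
\end{equation}
with a sign independent of $\zeta$. This proves (ii).

By~\eqref{eq:swap}, the sum $\mathcal P_I$ has the factor $\prod_{j\ge2}(1+\lambda_j)$. Since $\lambda_1\cdots\lambda_n=1$, it vanishes unless $\zeta$ is adapted to the sector. If $\zeta$ is adapted to $\fr$, then all the other terms of $\sum_I\mathcal P_I^2$ vanish. Part (iii) now follows from Proposition~\ref{prop:pf} and~\eqref{eq:Zpf}. When the sector has no generator, both sides of (iii) are zero.
\end{proof}

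\begin{proof}[Proof of Theorem~\ref{thm:seifert}]
Both absolute gradings depend on $F$ only through its homology class~\cite{LM,Sr}. As in~\cite{Sr}, we may therefore assume that $\Sigma=\pi^{-1}(F)$ is a Heegaard surface, and trivial tubes make its genus large. Choose all the $\gamma_h$ in $U_0$. Then $\zeta_F(\gamma_h)=1$, and the first formula follows from Lemma~\ref{lem:LM}.

For $\zeta=\zeta_F$, the bundle $\cL$ is trivial, and the pairing is $\pm1$ on the two halves of $\Sigma$. So $\fo$ is an ordinary co-orientation of the space of real divisors that avoid $\p$. The grading of~\cite{Sr} is given by intersection signs, for an orientation of this space and of the $\alpha$-torus. The part of the space with given parities is connected. Hence, on each sector, those signs agree with our weights up to one overall sign. Equation~\eqref{eq:count} gives the second assertion.

Finally, the total Euler characteristic is $\sum_I\pm\mathcal P_I$, evaluated at $\zeta_F$, and at most one term is nonzero. The last formula follows from Proposition~\ref{prop:pf}.
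\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Here $n=1$. By Lemma~\ref{lem:prod}, there is one sector and every Pin character is adapted. The two total Euler characteristics equal $\Delta_K(i)$ by~\cite{Li,Sr}, and this integer is odd. So the sign in Theorem~\ref{thm:seifert} is $+1$.

Conjugation identifies the equations for $\fs$ and $\bar\fs$, and it preserves the index term of the grading. By the proof of Lemma~\ref{lem:LM}, all the structures have extensions that agree near the fixed surface. So conjugation changes the Arf term by a constant. Thus $\widehat\chi(\tH(\bar\fs))=\pm\widehat\chi(\tH(\fs))$ with a single sign, which is $+$ because the total is nonzero. It follows that $Z=Z_{\fs_0}(\zeta_F\eta)$ is real.

By Theorem~\ref{thm:main}, we have $Z^2=\pm2\,\eta(b)\,\cT(\zeta_F\eta)$, with a sign independent of $\eta$. If the torsion is nonzero, then $\eta(b)$ is real, and it equals $1$ because $H$ has odd order. At the trivial character, $2\cT=\Delta_K(i)^2>0$. So the sign is $+$.
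\end{proof}

\end{document}
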